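\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{\bf A minimax characterization of all the conformal eigenvalues of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every conformal eigenvalue $\Lambda_k$ of a closed surface is a minimax level of the Ginzburg-Landau relaxation of the energy of sphere-valued maps. This answers a question of Karpukhin and Stern, who treated $k = 1, 2$. The minimax class consists of odd maps of a sphere, and the proof uses dual sets defined by orthogonality to the eigenfunctions of weighted linear problems. We also determine the limits of all maximizing sequences for $\Lambda_k$, and obtain an asymptotic form of the characterization in every dimension.
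\end{abstract}

\section{Introduction}

Consider the weighted linear problem
\begin{equation} \label{1.1}
- \Delta \varphi = \lambda\, V(x)\, \varphi, \quad \varphi \in H^1(M),
\end{equation}
where $(M,g)$ is a closed connected Riemannian manifold of dimension $n \ge 2$ and $V$ is smooth and positive. Let $0 = \lambda_0(V) < \lambda_1(V) \le \lambda_2(V) \le \cdots$ be its eigenvalues and let
\[
\Lambda_k := \sup_V\, \lambda_k(V) \int_M V.
\]
There is a constant $C_0 = C_0(M,g)$ such that
\begin{equation} \label{1.2}
\Lambda_k \le C_0\, k^{2/n} \quad \forall k \ge 1
\end{equation}
(see Korevaar \cite{Kor} and Grigor'yan et al.\ \cite{GNY}). When $n = 2$, \eqref{1.1} is the eigenvalue problem for the Laplacian of the metric $Vg$. So $\Lambda_k$ is then the supremum of the $k$th eigenvalue over the metrics of unit area conformal to $g$, and it is called the $k$th conformal eigenvalue.

The existence theory for this maximization problem is well developed. For $n = 2$,
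\begin{equation} \label{1.3}
\Lambda_k \ge \Lambda_{k-1} + 8 \pi \quad \forall k \ge 1
\end{equation}
(see Colbois and El Soufi \cite{CE}), and on the two-sphere
\begin{equation} \label{1.4}
\Lambda_k(S^2) = 8 \pi k
\end{equation}
(see Hersch \cite{Her} for $k = 1$, Nadirashvili \cite{Na} for $k = 2$, and Karpukhin et al.\ \cite{KNPP} in general). If the inequality \eqref{1.3} is strict, then $\Lambda_k$ is attained by the energy density of a harmonic map into a sphere (see Petrides \cite{Pe1,Pe2} and Karpukhin et al.\ \cite{KNPP2}). For $n \ge 3$, maximizers of this form were obtained by Karpukhin and Stern \cite{KS2} when $k = 1$ and $n \le 5$, and by Vinokurov \cite{Vi} for all $k$ and $n$.

Less is known about the place of these harmonic maps in the critical point theory of the energy. For $\eps > 0$ and $N \ge 1$, let
\[
J_\eps(u) = \int_M |\nabla u|^2 + \frac{W(|u|)}{\eps^2}, \quad u \in H = H^1(M,\R^N),
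\]
where $W(t) = (1 - t^2)^2/2$. When $n \ge 3$ we alter $W$ smoothly for $t \ge 2$ so that $W' > 0$ on $(1,\infty)$ and $W(t) = t^2$ for large $t$. Karpukhin and Stern \cite{KS} proved that, for $n = 2$ and $N$ large, $\Lambda_1$ and $\Lambda_2$ are the limits as $\eps \to 0$ of minimax levels of $J_\eps$. Their minimax classes are modeled on the conformal dilations of Hersch and the folding construction of Nadirashvili, which are specific to $k = 1$ and $k = 2$. They asked whether there is such a characterization for $k > 2$, and recast this as the problem of finding the right nonlinear spectrum for the vector-valued functionals $J_\eps$ (see \cite[Section 1.5]{KS}). For $n \ge 3$ they obtained the characterization when $k = 1$ and $n \le 5$, and pointed out that their argument does not directly extend to $k = 2$ (see \cite[Section 1.5]{KS2}).

Here we answer their question for all $k$. Let $\Gamma_d$ be the class of odd continuous maps from the unit sphere $S^d$ to $H$, and set
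\[
c_{d,\eps}(N) := \inf_{\gamma \in \Gamma_d}\, \max_{u \in \gamma(S^d)}\, J_\eps(u), \qquad c_d(N) := \lim_{\eps \to 0}\, c_{d,\eps}(N).
\]
The limit exists in $[0,\infty]$ by monotonicity. For $N = 1$, related levels were studied by Gaspar and Guaraco \cite{GG} in connection with minimal hypersurfaces. Our main theorem shows that, for large $N$, the sequence $c_d(N)$ begins by listing the conformal eigenvalues, each almost $N$ times.

\begin{theorem} \label{Theorem 1.1}
Assume that $n = 2$. Then there is a constant $C = C(M,g) > 0$ such that
\[
c_d(N) = \Lambda_k
\]
whenever $k \ge 1$ and $kN \le d \le (k + 1)\, N - C k^3$. In particular, $c_{kN}(N) = \Lambda_k$ for all $N \ge C k^3$.
\end{theorem}

On the way we obtain an estimate that is valid in every dimension, with a constant that does not depend on the manifold.

\begin{theorem} \label{Theorem 1.2}
Assume that $n \ge 2$, $k \ge 1$, and $N > 26\, (k + 1)$. Then
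\[
\left(1 - \frac{26\, (k + 1)}{N}\right) c_{kN}(N) \le \Lambda_k \le c_{kN}(N).
\]
In particular, $c_{kN}(N) \to \Lambda_k$ as $N \to \infty$.
\end{theorem}

We do not know whether this limit is always reached at a finite $N$ when $n \ge 3$.

The starting point of the proofs is an idea of Perera and Tintarev \cite{PT}, who studied the second minimax level of the scalar field equation. They froze the nonlinearity to get a weighted linear problem, and used orthogonality to its ground state to define a set that meets every odd circle and on which the functional is bounded below by the next linear eigenvalue. They then compared that eigenvalue with the minimax level by means of the frozen eigenfunctions. We impose orthogonality to $k$ eigenfunctions of \eqref{1.1} on each of the $N$ components of $u$, which gives a set dual to $\Gamma_{kN}$ and the bound $\Lambda_k \le c_{kN}(N)$. Unlike in \cite{PT}, the weight can be kept fixed in this step, as in Hersch's argument.

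For the opposite bound we freeze the nonlinearity at a minimax critical point and use the frozen eigenfunctions as variations, so that no explicit competitor is needed. The plan of playing the Morse index against the dimension of the span of a critical point is that of \cite{KS} (see also Karpukhin \cite{Ka}), where this dimension is bounded for harmonic maps by a bubbling argument. We bound it explicitly, and uniformly in $\eps$, in Lemma \ref{Lemma 2.7}.

As an application we describe all maximizing sequences. A nonzero Radon measure $\mu \ge 0$ on $M$ is called admissible if the identity on $C^\infty(M)$ extends to a compact operator $H^1(M) \to L^2(\mu)$. Replacing $V\, dv_g$ by $\mu$ in \eqref{1.1} gives eigenvalues $\lambda_k(\mu)$ (see Kokarev \cite{Kok} and Girouard et al.\ \cite{GKL}). The product $\lambda_k(\mu)\, \mu(M)$ is invariant under scaling of $\mu$, and
\begin{equation} \label{1.5}
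\lambda_k(\mu)\, \mu(M) \le \Lambda_k
\end{equation}
(cf.\ \cite{GKL}; this also follows from Theorem \ref{Theorem 1.2} and Lemma \ref{Lemma 2.2}). Let $\ind \mu$ be the number of eigenvalues $\lambda_i(\mu)$, $i \ge 0$, that are less than $1$, and let $\ind 0 = 0$. We identify a function $V \ge 0$ with the measure $V\, dv_g$.

\begin{theorem} \label{Theorem 1.3}
Assume that $n = 2$ and $k \ge 1$, and let $\mu_j$ be admissible measures with $\lambda_k(\mu_j) = 1$ and $\mu_j(M) \to \Lambda_k$. Then there are an integer $0 \le l \le k$, points $p_1, \dots, p_{k-l} \in M$, not necessarily distinct, and a smooth harmonic map $u$ from $M$ into a sphere, with
\[
\int_M |\nabla u|^2 = \Lambda_l, \qquad \ind |\nabla u|^2 = l,
\]
such that, along a subsequence,
\[
\mu_j \wto |\nabla u|^2\, dv_g + 8 \pi \sum_{i=1}^{k-l} \delta_{p_i}
\]
as measures. If $\Lambda_k > \Lambda_{k-1} + 8 \pi$, then $l = k$ and the convergence is strong in $H^{-1}(M)$.
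\end{theorem}

Stability results of this kind were proved for $k = 1, 2$ by Karpukhin et al.\ \cite{KNPS}. The existence proofs in \cite{Pe1,Pe2,KNPP2} analyze specially constructed maximizing sequences.

Admissible measures have no atoms, so $l = k$ when Theorem \ref{Theorem 1.3} is applied to a constant sequence. Moreover, if $\Omega \subset M$ is a Lipschitz domain with nonempty boundary, then the length measure $\mu$ of $\partial \Omega$ is admissible and singular. By the Rayleigh principle, the Steklov eigenvalues $0 = \sigma_0(\Omega) < \sigma_1(\Omega) \le \cdots$ satisfy $\sigma_k(\Omega) \le \lambda_k(\mu)$. This gives the following consequences, which were proved for $k = 1, 2$ and anticipated for all $k$ in \cite{KS}.

\begin{corollary}
Assume that $n = 2$ and $k \ge 1$. If equality holds in \eqref{1.5} for an admissible measure $\mu$, then $\lambda_k(\mu)\, \mu = |\nabla u|^2\, dv_g$ for a smooth harmonic map $u$ from $M$ into a sphere. In particular,
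\[
\sigma_k(\Omega)\, \mathrm{Length}\, (\partial \Omega) < \Lambda_k
\]
for every Lipschitz domain $\Omega \subset M$ with nonempty boundary.
\end{corollary}

Theorems \ref{Theorem 1.1} and \ref{Theorem 1.2} are proved in Section \ref{Section 2}, and Theorem \ref{Theorem 1.3} in Section \ref{Section 3}.

\section{Proofs of Theorems \ref{Theorem 1.1} and \ref{Theorem 1.2}} \label{Section 2}

We write $|\cdot|_q$ for the norm in $L^q(M)$, $e_1, \dots, e_N$ for the standard basis of $\R^N$, and $u^\alpha = u \cdot e_\alpha$. For an admissible measure $\mu$ and scalar or vector-valued $H^1$ functions $v$ and $w$, let
\[
Q_\mu(v,w) = \int_M \nabla v \cdot \nabla w - \int_M v \cdot w\, d\mu, \qquad Q_\mu(v) = Q_\mu(v,v).
\]
By the spectral theorem for compact operators, there are eigenfunctions $\varphi_0, \varphi_1, \ldots \in H^1(M)$, orthonormal in $L^2(\mu)$, with
\[
\int_M \nabla \varphi_i \cdot \nabla \varphi = \lambda_i(\mu) \int_M \varphi_i\, \varphi\, d\mu \quad \forall \varphi \in H^1(M),
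\]
and $\ind \mu$ is the largest dimension of a subspace of $H^1(M)$ on which $Q_\mu$ is negative definite. Fix $k \ge 1$ and let
\[
F_\mu = \set{u \in H : \int_M \varphi_i\, u\, d\mu = 0 \text{ for } i = 0, \dots, k - 1}.
\]
This is a closed subspace of $H$, and
\begin{equation} \label{2.1}
\int_M |\nabla u|^2 \ge \lambda_k(\mu) \int_M |u|^2\, d\mu \quad \forall u \in F_\mu.
\end{equation}

\begin{lemma} \label{Lemma 2.1}
If $d \ge kN$, then the image of every $\gamma \in \Gamma_d$ meets $F_\mu$.
\end{lemma}

\begin{proof}
The map $S^d \to \R^{kN},\, \xi \mapsto \big(\int_M \varphi_i\, \gamma(\xi)\, d\mu\big)_{0 \le i < k}$ is odd and continuous, so it has a zero by the Borsuk-Ulam theorem.
\end{proof}

\begin{lemma} \label{Lemma 2.2}
If $d \ge kN$ and $c_d(N) < \infty$, then there is a $u \in F_\mu$ such that $|u| = 1$ almost everywhere with respect to both $dv_g$ and $\mu$, and
\[
\lambda_k(\mu)\, \mu(M) \le \int_M |\nabla u|^2 \le c_d(N).
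\]
In particular, $\Lambda_k \le c_d(N)$ for all $d \ge kN$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lemma 2.1}, there are $u_\eps \in F_\mu$ with $J_\eps(u_\eps) \le c_{d,\eps}(N) + \eps \le c_d(N) + \eps$. Then $\int_M W(|u_\eps|) \to 0$ and $u_\eps$ stays bounded in $H$ as $\eps \to 0$. So a sequence of these maps converges weakly in $H$ and a.e.\ to some $u \in F_\mu$ with $\int_M |\nabla u|^2 \le c_d(N)$, and $|u| = 1$ a.e.\ by Fatou's lemma.

Let $G(y) = (1 - |y|^2)/(1 + |y|^2)$ and take smooth maps $v_j \to u$ in $H$. Since $G$ is smooth with bounded gradient, $G(v_j) \to G(u) = 0$ in $H^1(M)$ and hence in $L^2(\mu)$. Since $v_j \to u$ in $L^2(\mu)$ as well, $|u| = 1$ $\mu$-a.e. The remaining inequality is now \eqref{2.1}. The last assertion follows by taking the supremum over smooth positive weights.
\end{proof}

Let $m(u)$ denote the Morse index of a critical point $u$ of $J_\eps$.

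\begin{lemma} \label{Lemma 2.3}
Given $d$ and $N$, for all sufficiently small $\eps$ there is a critical point $u$ of $J_\eps$ with $J_\eps(u) = c_{d,\eps}(N)$ and $m(u) \le d$.
\end{lemma}

\begin{proof}
We use the following standard result (see Lazer and Solimini \cite{LS} and Ghoussoub \cite[Chapter 10]{Gh}). Let $J$ be an even $C^2$ functional on a Hilbert space that satisfies the Palais-Smale condition and has a Fredholm second derivative at each critical point. Let $c$ be its minimax level over the odd continuous maps of $S^d$. If $- \infty < c < J(0)$, so that the antipodal action is free at and below this level, then $J$ has a critical point at the level $c$ with Morse index at most $d$.

The functional $J_\eps$ is even, nonnegative, coercive, and of class $C^2$ on $H$, and its gradient has the form $2u + K(u)$ with $K$ compact. So the Palais-Smale and Fredholm conditions hold. Fix a $(d + 1)$-dimensional space of smooth maps. For small $\eps$, the form
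\[
\frac{1}{2}\, J_\eps''(0)(v,v) = \int_M |\nabla v|^2 - \eps^{-2}\, |v|^2
\]
is negative definite on this space, and a small sphere in it shows that $c_{d,\eps}(N) < J_\eps(0)$.
\end{proof}

In Lemmas \ref{Lemma 2.4}, \ref{Lemma 2.5}, and \ref{Lemma 2.7}, $u$ is a critical point of $J_\eps$ with $J_\eps(u) > 0$, and
\[
s = 1 - |u|^2, \qquad V = \eps^{-2}\, s, \qquad A = \int_M V.
\]

\begin{lemma} \label{Lemma 2.4}
The map $u$ is smooth, $0 < s \le 1$, and
\begin{equation} \label{2.2}
- \Delta u = V u.
\end{equation}
Moreover,
\begin{equation} \label{2.3}
J_\eps(u) \le A, \qquad |\nabla u|_2^2 \le A, \qquad |s|_2^2 \le \eps^2 A,
\end{equation}
and
\begin{equation} \label{2.4}
\int_M \varphi^2\, |\nabla u|^2 \le \int_M 2\, V \varphi^2 + 4\, |\nabla \varphi|^2 \quad \forall \varphi \in C^\infty(M).
\end{equation}
\end{lemma}

\begin{proof}
Smoothness follows from elliptic regularity. We have
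\[
\Delta |u|^2 = 2\, |\nabla u|^2 + \eps^{-2}\, W'(|u|)\, |u|,
\]
which is positive where $|u| > 1$. So $|u| \le 1$ and the Euler-Lagrange equation is \eqref{2.2}. Then $- \Delta s + 2\, \eps^{-2}\, |u|^2 s = 2\, |\nabla u|^2 \ge 0$, so either $s > 0$ or $s \equiv 0$ by the strong maximum principle. In the second case $u$ is a constant unit vector and $J_\eps(u) = 0$, which is excluded.

Testing \eqref{2.2} with $u$ gives $|\nabla u|_2^2 + \eps^{-2}\, |s|_2^2 = A$, which implies \eqref{2.3}. Testing with $\varphi^2 u$ gives
\[
\int_M \varphi^2\, |\nabla u|^2 \le \int_M V \varphi^2 + 2\, |\varphi|\, |\nabla \varphi|\, |\nabla u| \le \int_M V \varphi^2 + \frac{1}{2}\, \varphi^2\, |\nabla u|^2 + 2\, |\nabla \varphi|^2,
\]
and \eqref{2.4} follows.
\end{proof}

Thus the components of $u$ solve the frozen problem \eqref{1.1} with $\lambda = 1$. The Morse index $m(u)$ is the index of the form
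\[
B(v) = \frac{1}{2}\, J_\eps''(u)(v,v) = Q_V(v) + \frac{2}{\eps^2} \int_M (u \cdot v)^2, \quad v \in H.
\]
The variations in the next lemma are modeled on the tangential projections of constant vectors used for harmonic maps into spheres (see, e.g., El Soufi \cite{ES}).

\begin{lemma} \label{Lemma 2.5}
If $m(u) \le (k + 1)\, N - D$ for some $D > 0$, then
\[
\left(1 - \frac{26\, (k + 1)}{D}\right) A \le \Lambda_k.
\]
\end{lemma}

\begin{proof}
For a smooth map $\Phi : M \to \R^N$, let
\[
f = \Phi \cdot u, \qquad X = \sum_\alpha u^\alpha\, \nabla \Phi^\alpha, \qquad Y = \sum_\alpha \Phi^\alpha\, \nabla u^\alpha,
\]
so that $\nabla f = X + Y$. Testing \eqref{2.2} with $f^2 u$ gives
\[
Q_V(fu) = \int_M |u|^2\, |\nabla f|^2 \le 2 \int_M |X|^2 + |Y|^2.
\]
Testing it with $f \Phi$ gives $\int_M f\, \nabla u \cdot \nabla \Phi - V f^2 = - \int_M \nabla f \cdot Y$, so
\[
Q_V(\Phi,fu) = \int_M \nabla f \cdot X + f\, \nabla u \cdot \nabla \Phi - V f^2 = \int_M |X|^2 - |Y|^2.
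\]
Hence $Q_V(\Phi - fu) \le Q_V(\Phi) + 4 \int_M |Y|^2$. Since $u \cdot (\Phi - fu) = sf$ and $\eps^{-2} s^2 \le V$, we obtain
\begin{equation} \label{2.5}
B(\Phi - (\Phi \cdot u)\, u) \le Q_V(\Phi) + R(\Phi), \qquad R(\Phi) := \int_M 4\, |Y|^2 + 2\, V f^2.
\end{equation}
Note that $R$ is a nonnegative quadratic form in $\Phi$.

Let $\theta = \lambda_k(V)$. Since $\theta A \le \Lambda_k$, it suffices to show that $1 - \theta \le 26\, (k + 1)/D$, and we may assume that $\theta < 1$. Let $\varphi_0, \dots, \varphi_k$ be the first eigenfunctions for the weight $V$. The $(k + 1)\, N$ maps $\varphi_i\, e_\alpha$ are an orthonormal basis of their span $Z$ for the norm $\norm{\Phi}^2 = \int_M V\, |\Phi|^2$, and
\begin{equation} \label{2.6}
Q_V(\Phi) \le - (1 - \theta) \norm{\Phi}^2 \quad \forall \Phi \in Z.
\end{equation}
By \eqref{2.4}, $\int_M \varphi_i^2\, |\nabla u|^2 \le 6$ for $i \le k$. So the trace of $R$ on $Z$ is
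\[
\sum_{i,\alpha} R(\varphi_i\, e_\alpha) = \sum_{i=0}^k \int_M \varphi_i^2 \left(4\, |\nabla u|^2 + 2\, V |u|^2\right) \le 26\, (k + 1).
\]
Therefore at most $26\, (k + 1)/(1 - \theta)$ eigenvalues of $R$ on $Z$ are greater than or equal to $1 - \theta$. Let $Z'$ be the sum of the eigenspaces of the other eigenvalues. By \eqref{2.5} and \eqref{2.6}, $B(\Phi - (\Phi \cdot u)\, u) < 0$ for all $\Phi \in Z' \setminus \set{0}$. In particular, the linear map $\Phi \mapsto \Phi - (\Phi \cdot u)\, u$ is injective on $Z'$, and
\[
(k + 1)\, N - D \ge m(u) \ge \dim Z' \ge (k + 1)\, N - \frac{26\, (k + 1)}{1 - \theta}. \qedhere
\]
\end{proof}

In the next two lemmas $n = 2$, and $C$ denotes various constants that depend only on $(M,g)$. The Green function $\mathcal G$ of $- \Delta$ on functions of mean zero satisfies
\[
\int_M |\mathcal G(x,y)|\, dv_g(x) \le C, \qquad |\nabla_y\, \mathcal G(x,y)| \le \frac{C}{\dist (x,y)}.
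\]

\begin{lemma} \label{Lemma 2.6}
Let $f$ be a smooth function and let $X$ be a smooth vector field with $\dvg X = 0$. Then the solution $w$ of $- \Delta w = \nabla f \cdot X$ with mean zero satisfies
\[
|w|_\infty \le C\, |\nabla f|_2\, |X|_2.
\]
\end{lemma}

\begin{proof}
Wente's inequality states that if $- \Delta w_1 = \partial_1 f\, \partial_2 b - \partial_2 f\, \partial_1 b$ in the unit disc of $\R^2$ and $w_1 = 0$ on its boundary, then $\sup |w_1| \le C \norm[L^2]{\nabla f} \norm[L^2]{\nabla b}$ (see Wente \cite{We} and Brezis and Coron \cite{BC}).

Cover $M$ by finitely many conformal coordinate discs such that the concentric discs of half the radius still cover $M$. In each disc the closed form $\ast X^\flat$ equals $db$ for some function $b$, with $\norm[L^2]{\nabla b} \le |X|_2$, and $(\nabla f \cdot X)\, dv_g = df \wedge db$. By conformal invariance, $w = w_1 + w_2$ there, where $w_1$ is as above and $w_2$ is harmonic. Since
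\[
|w|_1 \le C\, |\nabla f \cdot X|_1 \le C\, |\nabla f|_2\, |X|_2,
\]
the $L^1$ norm of $w_2$ on the disc is at most $C\, |\nabla f|_2\, |X|_2$. The mean value property then gives the same bound for $|w_2|$ on the smaller disc.
\end{proof}

The next proof uses a conservation law of the kind exploited by H\'elein \cite{Hel}, and ends with a counting argument of Li \cite{Li}.

\begin{lemma} \label{Lemma 2.7}
Assume that $n = 2$ and $\eps \le 1$. Then
\[
\dim \ker\, (\Delta + V) \le C_1\, A^2,
\]
where $C_1$ depends only on $(M,g)$, and not on $u$, $N$, or $\eps$.
\end{lemma}

\begin{proof}
Let $- \Delta \varphi = V \varphi$. Then $|\nabla \varphi|_2^2 = \int_M V \varphi^2$, and $\varphi$ vanishes somewhere since $\int_M V \varphi = 0$. By \eqref{2.2}, the vector fields
\[
X^\alpha = \varphi\, \nabla u^\alpha - u^\alpha\, \nabla \varphi
\]
are divergence free, and by \eqref{2.4},
\begin{equation} \label{2.7}
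\sum_\alpha |X^\alpha|_2^2 \le 2 \int_M \varphi^2\, |\nabla u|^2 + 2\, |\nabla \varphi|_2^2 \le 14\, |\nabla \varphi|_2^2.
\end{equation}
Let $\psi = (1 + s/2)\, \varphi$. Since $\sum_\alpha u^\alpha X^\alpha = - \frac{1}{2}\, \varphi\, \nabla s - (1 - s)\, \nabla \varphi$, we have
\[
\nabla \psi = - \sum_\alpha u^\alpha X^\alpha + \frac{3}{2}\, s\, \nabla \varphi,
\]
and hence
\[
- \Delta \psi = \sum_\alpha \nabla u^\alpha \cdot X^\alpha - \frac{3}{2}\, \dvg\, (s\, \nabla \varphi).
\]
So, up to an additive constant, $\psi = \sum_\alpha w^\alpha + \frac{3}{2}\, w$, where $w^\alpha$ is the solution of $- \Delta w^\alpha = \nabla u^\alpha \cdot X^\alpha$ with mean zero and
\[
w(x) = \int_M s(y)\, \nabla_y\, \mathcal G(x,y) \cdot \nabla \varphi(y)\, dv_g(y).
\]
By Lemma \ref{Lemma 2.6}, the Cauchy-Schwarz inequality in $\alpha$, \eqref{2.3}, and \eqref{2.7},
\begin{equation} \label{2.8}
\sum_\alpha |w^\alpha|_\infty \le C \sqrt{A}\, |\nabla \varphi|_2.
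\end{equation}

Since $V \le \eps^{-2}$, the interior gradient estimate on balls of radius comparable to $\eps$ gives
\[
|\nabla \varphi|_\infty \le C \left(\eps^{-1}\, |\varphi|_\infty + \eps\, |\Delta \varphi|_\infty\right) \le C \eps^{-1}\, |\varphi|_\infty.
\]
Let $0 < \delta \le 1$ and split the integral defining $w(x)$ at $\dist (x,y) = \delta \eps$. Using $s \le 1$ in the inner part and \eqref{2.3} in the outer part, we get
\begin{equation} \label{2.9}
|w|_\infty \le C \delta \eps\, |\nabla \varphi|_\infty + \frac{C}{\delta \eps}\, |s|_2\, |\nabla \varphi|_2 \le C \delta\, |\varphi|_\infty + \frac{C}{\delta}\, \sqrt{A}\, |\nabla \varphi|_2.
\end{equation}
Since $\psi$ vanishes somewhere, $|\varphi|_\infty \le |\psi|_\infty \le \osc \psi$. Combining this with \eqref{2.8} and \eqref{2.9}, and fixing $\delta$ small in terms of $(M,g)$, gives
\begin{equation} \label{2.10}
|\varphi|_\infty^2 \le C_1\, A \int_M V \varphi^2 \quad \forall \varphi \in \ker\, (\Delta + V).
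\end{equation}

Let $\zeta_1, \dots, \zeta_r$ be a basis of the kernel that is orthonormal in $L^2(V dv_g)$. For fixed $x$, applying \eqref{2.10} to $\varphi = \sum_i \zeta_i(x)\, \zeta_i$ and evaluating at $x$ gives $\sum_i \zeta_i(x)^2 \le C_1\, A$. Multiplying by $V(x)$ and integrating yields $r \le C_1\, A^2$.
\end{proof}

The two theorems now follow.

\begin{proof}[Proof of Theorem \ref{Theorem 1.2}]
The second inequality is contained in Lemma \ref{Lemma 2.2}. It implies that $c_{kN,\eps}(N) > 0$ for small $\eps$, so Lemmas \ref{Lemma 2.4} and \ref{Lemma 2.5}, with $D = N$, apply to the critical point given by Lemma \ref{Lemma 2.3} for $d = kN$. Since $c_{kN,\eps}(N) \le A$ by \eqref{2.3}, letting $\eps \to 0$ gives the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 1.1}]
By \eqref{1.2}, we can choose $C$ so that
\[
C k^3 > (k + 1) \max \set{52,\, 4\, C_1\, \Lambda_k^2} \quad \forall k \ge 1.
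\]
Let $kN \le d \le (k + 1)\, N - C k^3$. By Lemma \ref{Lemma 2.2}, $c_d(N) \ge \Lambda_k > 0$. For small $\eps$, let $u$ be the critical point given by Lemma \ref{Lemma 2.3}, so that $J_\eps(u) > 0$. Lemma \ref{Lemma 2.5} with $D = C k^3$ gives $A \le 2 \Lambda_k$, and then Lemma \ref{Lemma 2.7} gives
\[
r := \dim \ker\, (\Delta + V) \le 4\, C_1\, \Lambda_k^2.
\]

By \eqref{2.2}, $e \mapsto e \cdot u$ maps $\R^N$ linearly into $\ker\, (\Delta + V)$, so its null space $E$ has dimension at least $N - r$. For maps $v$ with values in $E$ we have $u \cdot v = 0$ and hence $B(v) = Q_V(v)$. Therefore $m(u) \ge \dim E \cdot \ind V$. If $\ind V \ge k + 1$, this gives
\[
d \ge m(u) \ge (k + 1)(N - r) > (k + 1)\, N - C k^3,
\]
contrary to the choice of $d$. So $\ind V \le k$, that is, $\lambda_k(V) \ge 1$. By \eqref{2.3},
\[
c_{d,\eps}(N) = J_\eps(u) \le A \le \lambda_k(V) \int_M V \le \Lambda_k.
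\]
Letting $\eps \to 0$ gives $c_d(N) \le \Lambda_k$.
\end{proof}

\section{Proof of Theorem \ref{Theorem 1.3}} \label{Section 3}

The passage from a minimax characterization to maps by approximate eigenfunctions follows Karpukhin et al.\ \cite{KNPS}. The distinction between stable and unstable points, and its use to exclude loss of energy, come from the existence theory (see \cite{Pe2,KNPP2,Vi}).

Write $Q_j = Q_{\mu_j}$ and use Theorem \ref{Theorem 1.1} to fix $N$ with $c_{kN}(N) = \Lambda_k$. By Lemma \ref{Lemma 2.2}, there are $u_j \in F_{\mu_j}$ such that $|u_j| = 1$ a.e.\ and $\mu_j$-a.e., and
\[
\mu_j(M) \le \int_M |\nabla u_j|^2 \le \Lambda_k.
\]
Thus $0 \le \delta_j := Q_j(u_j) \le \Lambda_k - \mu_j(M) \to 0$.

\begin{lemma} \label{Lemma 3.1}
$|Q_j(u_j,v)| \le \sqrt{\delta_j}\, |\nabla v|_2$ for all $v \in H$.
\end{lemma}

\begin{proof}
Write $v = z + w$, where $w \in F_{\mu_j}$ and the components of $z$ lie in the span of the eigenfunctions $\varphi_0, \dots, \varphi_{k-1}$ of $\mu_j$. The map $z$ is orthogonal to $F_{\mu_j}$ both in $L^2(\mu_j)$ and for the Dirichlet form. Since $Q_j \ge 0$ on $F_{\mu_j}$ by \eqref{2.1}, the Cauchy-Schwarz inequality gives
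\[
Q_j(u_j,v)^2 = Q_j(u_j,w)^2 \le \delta_j\, Q_j(w) \le \delta_j\, |\nabla w|_2^2 \le \delta_j\, |\nabla v|_2^2. \qedhere
\]
\end{proof}

Passing to a subsequence, we may assume that $u_j \to u$ weakly in $H$ and strongly in $L^2$, where $|u| = 1$ a.e., and that $\mu_j \wto \mu$ and $|\nabla (u_j - u)|^2\, dv_g \wto \nu$ as measures.

\begin{lemma} \label{Lemma 3.2}
The map $u$ is smooth and harmonic, $\mu = |\nabla u|^2\, dv_g + \nu$, and
\begin{equation} \label{3.1}
\int_M \eta\, |u_j - u|^2\, d\mu_j \to 2 \int_M \eta\, d\nu \quad \forall \eta \in C^\infty(M).
\end{equation}
\end{lemma}

\begin{proof}
Taking $v = \eta\, (u_j^\beta\, e_\alpha - u_j^\alpha\, e_\beta)$ in Lemma \ref{Lemma 3.1} and passing to the limit gives
\[
\int_M \big(u^\beta\, \nabla u^\alpha - u^\alpha\, \nabla u^\beta\big) \cdot \nabla \eta = 0
\]
for all smooth $\eta$, and hence for all $\eta \in H^1(M)$. Replacing a smooth $\eta$ by $\eta\, u^\beta$ and summing over $\beta$ shows that $- \Delta u = |\nabla u|^2\, u$ weakly. Weakly harmonic maps from a surface into a sphere are smooth by H\'elein \cite{Hel}.

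Taking $v = \eta\, u_j$ and using $|u_j| = 1$ gives
\[
\int_M \eta\, |\nabla u_j|^2 - \int_M \eta\, d\mu_j \to 0.
\]
Since $|\nabla u_j|^2\, dv_g \wto |\nabla u|^2\, dv_g + \nu$, the formula for $\mu$ follows. Finally, taking $v = \eta\, u$ gives
\[
\int_M \eta\, u_j \cdot u\, d\mu_j \to \int_M \nabla u \cdot \nabla (\eta\, u) = \int_M \eta\, |\nabla u|^2.
\]
This implies \eqref{3.1} because $|u_j - u|^2 = 2 - 2\, u_j \cdot u$ $\mu_j$-a.e.
\end{proof}

For an open set $U \subset M$, let $i_j(U)$ be the largest dimension of a subspace of $H^1_0(U)$ on which $Q_j$ is negative definite. Since $\lambda_k(\mu_j) = 1$, $i_j(U) \le k$. Fix a countable base $\mathcal U$ of the topology of $M$. After passing to a diagonal subsequence, for each $U \in \mathcal U$ the sequence $i_j(U)$ is eventually equal to a constant $i(U)$. Let
\[
k_p = \min \set{i(U) : p \in U \in \mathcal U}, \qquad P = \set{p \in M : k_p > 0}, \qquad l = \ind |\nabla u|^2.
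\]

\begin{lemma} \label{Lemma 3.3}
The set $P$ is finite, $l + \sum_{p \in P} k_p \le k$, and $\nu$ is supported in $P$.
\end{lemma}

\begin{proof}
Let $P' \subset P$ be finite. Points have zero capacity, so the smooth functions vanishing near $P'$ are dense in $H^1(M)$. Hence there is an $l$-dimensional space $Z$ of such functions on which $\int_M |\nabla \varphi|^2 - |\nabla u|^2\, \varphi^2$ is negative definite. Since $\mu_j \wto \mu \ge |\nabla u|^2\, dv_g$, $Q_j$ is negative definite on $Z$ for large $j$. Choose disjoint neighborhoods $U_p \in \mathcal U$ of the points $p \in P'$ on which all functions in $Z$ vanish. The spaces $Z$ and $H^1_0(U_p)$ are mutually $Q_j$-orthogonal, so for large $j$,
\[
k \ge i_j(M) \ge l + \sum_{p \in P'} i(U_p) \ge l + \sum_{p \in P'} k_p.
\]
This proves the first two assertions.

If $p \notin P$, then $p$ has a neighborhood $U$ such that $Q_j \ge 0$ on $H^1_0(U)$ for large $j$. So for $\eta \in C^\infty_c(U)$,
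\[
\int_M \eta^2\, |u_j - u|^2\, d\mu_j \le \int_M |\nabla (\eta\, (u_j - u))|^2.
\]
The left-hand side tends to $2 \int_M \eta^2\, d\nu$ by \eqref{3.1}, and the right-hand side tends to $\int_M \eta^2\, d\nu$. Hence $\nu(U) = 0$.
\end{proof}

\begin{lemma} \label{Lemma 3.4}
$\nu(\set{p}) \le 8 \pi k_p$ for all $p \in P$.
\end{lemma}

\begin{proof}
We may assume that $\nu(\set{p}) > 0$. Take a conformal coordinate disc $D$ centered at $p$ so small that $i_j(D) \le k_p$ for large $j$, and identify it with the unit disc of $\R^2$. Then $Q_j \ge 0$ on a subspace $Y_j$ of $H^1_0(D)$ of codimension at most $k_p$. Let $D_r$ denote the concentric disc of radius $r$.

Given $0 < \tau \le 1$, take $\chi \in C^\infty_c(D_{1/2})$ such that $\norm[H^1(D)]{\chi} \le \tau$ and $\chi = 1$ on $D_r$ for some $r > 0$. For $\varphi \in H^1(D)$, let $h$ be the harmonic function with $\varphi - h \in H^1_0(D)$, and let
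\[
T \varphi = \varphi - h + \chi\, h \in H^1_0(D).
\]
The map $T$ is linear and $T \varphi = \varphi$ on $D_r$. We have $\int_D |\nabla (\varphi - h)|^2 \le \int_D |\nabla \varphi|^2$ and $\norm[C^1(D_{1/2})]{h} \le C \norm[H^1(D)]{\varphi}$ with an absolute constant $C$. So if $T \varphi \in Y_j$, then
\begin{equation} \label{3.2}
\int_{D_r} \varphi^2\, d\mu_j \le \int_D |\nabla T \varphi|^2 \le \int_D |\nabla \varphi|^2 + C \tau \norm[H^1(D)]{\varphi}^2.
\end{equation}

Now fix $L \ge 1$ and choose $L$ disjoint closed round discs in $S^2$, each identified conformally with $\overline{D}$. Place a copy of the restriction of $\mu_j$ to $D_r$ in each of them. For large $j$, the sum $\mu_j'$ of these copies is an admissible measure on $S^2$ of mass $L\, \mu_j(D_r)$. Consider the functions $\varphi \in H^1(S^2)$ that have mean zero for the round metric and whose restrictions to the $L$ discs are all mapped into $Y_j$ by $T$. They form a subspace of codimension at most $L k_p + 1$. By \eqref{3.2} and the Poincar\'e inequality, they satisfy
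\[
\int_{S^2} \varphi^2\, d\mu_j' \le (1 + C_L\, \tau) \int_{S^2} |\nabla \varphi|^2,
\]
where $C_L$ is independent of $\tau$ and $j$. So $\lambda_{L k_p + 1}(\mu_j') \ge (1 + C_L\, \tau)^{-1}$, and \eqref{1.5} and \eqref{1.4} give
\[
L\, \mu_j(D_r) \le 8 \pi\, (L k_p + 1)(1 + C_L\, \tau).
\]
Since $\nu(\set{p}) \le \mu(D_r) \le \liminf \mu_j(D_r)$, the same bound holds for $L\, \nu(\set{p})$. Let $\tau \to 0$, divide by $L$, and let $L \to \infty$.
\end{proof}

It remains to compare the masses.

\begin{proof}[Proof of Theorem \ref{Theorem 1.3}]
If $u$ is not constant, then $|\nabla u|^2\, dv_g$ is admissible and $\lambda_l(|\nabla u|^2) \ge 1$, so $\int_M |\nabla u|^2 \le \Lambda_l$ by \eqref{1.5}. If $u$ is constant, this holds with $l = 0$ and $\Lambda_0 = 0$. By Lemmas \ref{Lemma 3.2}--\ref{Lemma 3.4} and \eqref{1.3},
\[
\Lambda_k = \mu(M) = \int_M |\nabla u|^2 + \sum_{p \in P} \nu(\set{p}) \le \Lambda_l + 8 \pi \sum_{p \in P} k_p \le \Lambda_l + 8 \pi\, (k - l) \le \Lambda_k.
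\]
So equality holds throughout, and
\[
\int_M |\nabla u|^2 = \Lambda_l, \qquad \nu = 8 \pi \sum_{p \in P} k_p\, \delta_p, \qquad \sum_{p \in P} k_p = k - l.
\]
This proves the first assertion.

If $l < k$, then $\Lambda_k = \Lambda_l + 8 \pi\, (k - l) \le \Lambda_{k-1} + 8 \pi$ by \eqref{1.3}. So when $\Lambda_k > \Lambda_{k-1} + 8 \pi$ we have $l = k$, $P = \emptyset$, and $\nu = 0$. Then $u_j \to u$ in $H$, and $\int_M |u_j - u|^2\, d\mu_j \to 0$ by \eqref{3.1}. Moreover, $M$ is covered by finitely many open sets $U$ such that $Q_j \ge 0$ on $H^1_0(U)$ for large $j$. A partition of unity therefore gives
\[
\int_M \varphi^2\, d\mu_j \le C \norm[H^1(M)]{\varphi}^2 \quad \forall \varphi \in H^1(M)
\]
for large $j$, with $C$ independent of $j$. For smooth $\varphi$ with $\norm[H^1(M)]{\varphi} \le 1$, write
\[
\int_M \varphi\, d\mu_j - \int_M \varphi\, |\nabla u|^2 = \int_M \varphi\, u \cdot (u - u_j)\, d\mu_j - Q_j(u_j,\varphi\, u) + \int_M \nabla (u_j - u) \cdot \nabla (\varphi\, u).
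\]
Since $u$ is smooth, the preceding estimates and Lemma \ref{Lemma 3.1} show that all three terms on the right tend to zero uniformly in $\varphi$. Hence $\mu_j \to |\nabla u|^2\, dv_g$ in $H^{-1}(M)$.
\end{proof}

\end{document}
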